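\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Non-squeezing for KdV via B\"acklund transformations]{Symplectic non-squeezing for KdV via B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliander, Keel, Staffilani, Takaoka and Tao that the Korteweg--de Vries flow on the circle cannot map a ball of $H^{-1/2}_0$ into a thinner cylinder. We approximate the flow by a high iterate of a B\"acklund transformation. This transformation is constructed by a contraction in $L^2$, and it remains symplectic under a sharp frequency cutoff. Because it commutes with the flow, the approximation reduces to a Taylor expansion of a single step. Beyond textbook analysis, the proof uses only Gromov's theorem and the existence and uniqueness of smooth solutions.
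\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the non-squeezing property of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t+u_{xxx}=6uu_x,\qquad u(0)=u_0,
\end{equation}
on $\T:=\R/2\pi\Z$, which was established in \cite{ckstt}. We reprove it by means of a new finite-dimensional approximation. We first fix notation and say what will be assumed about \eqref{kdv}.

Functions on $\T$ are real-valued, and $L^p$ norms refer to the measure $dx/2\pi$. We write
\[
\widehat u(k):=\frac1{2\pi}\int_\T u(x)e^{-ikx}\,dx,\qquad P_0u:=\widehat u(0).
\]
For $1\le N\le\infty$, let $\Pi_N$ be the projection onto the frequencies $0<|k|\le N$, and let $\E_N:=\Pi_NC^\infty(\T)$. Thus $\Pi_\infty=1-P_0$, and $\E_\infty$ consists of all smooth functions of mean zero. The phase space $H^{-1/2}_0$ is the completion of $\E_\infty$ in the norm\footnote{The constant matters in a sharp non-squeezing statement. The norm \eqref{norm} is the Euclidean norm in the coordinates $k^{-1/2}\widehat u(k)$ in which \cite{ckstt} applies Gromov's theorem, and the theorem of that paper is to be read with it. With the equivalent norm displayed at the start of \cite{ckstt}, even the identity map would send a ball of radius $R$ into a cylinder of radius $R/2$.}
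\begin{equation}\label{norm}
\|u\|_{H^{-1/2}_0}:=\Big(\sum_{k\ge1}\frac{|\widehat u(k)|^2}{k}\Big)^{1/2},
\end{equation}
and $\B(u_*;R)$ is its closed ball with centre $u_*$ and radius $R$.

\subsection{What is needed from the well-posedness theory}

We use one classical fact \cite{sjoberg,bonasmith}: \emph{for each $u_0\in C^\infty(\T)$, the problem \eqref{kdv} has exactly one solution $u\in C^\infty(\R\times\T)$.} We write $u(t)=S(t)u_0$. The maps $S(t)$ form a group, preserve the mean, and commute with translations.

The flow extends continuously to $H^{-1/2}_0$ \cite{kpv,ckstt:gwp}, and even to $H^{-1}$ \cite{kt,kv}. This gives a meaning to $S(t)$ on a whole ball $\B(u_*;R)$. It plays no part in the proofs, where every solution is smooth.

\subsection{Approximation of KdV by B\"acklund transformations}

Truncating \eqref{kdv} in frequency is delicate. It is shown in \cite{ckstt} that a sharp cutoff fails to approximate the flow on balls of $H^{-1/2}_0$, and most of that paper goes into proving that a smooth cutoff succeeds. We shall discretize time first, and truncate afterwards.

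Consider the Miura transform \cite{miura}
\[
\M v:=v_x+v^2-P_0(v^2).
\]
The classical B\"acklund transformation of KdV is the correspondence $\M v\mapsto\M(-v)$; see \cite{we,adler}. We make it into a map by prescribing a large mean $\kappa$ for $v$. For $w$ of mean zero and $1\le N\le\infty$, put
\begin{equation}\label{G-def}
G^\pm_N(w):=\pm w_x+2\kappa w+\Pi_N(w^2),
\end{equation}
so that $G^\pm_\infty(w)=\M(\pm(\kappa+w))$. The norm adapted to these maps is
\[
\|u\|_{(\kappa)}:=\|(2\kappa\pm\partial_x)^{-1}u\|_{L^2}
=\Big(\sum_k\frac{|\widehat u(k)|^2}{k^2+4\kappa^2}\Big)^{1/2}.
\]
Let $\kappa\ge32$ and $U_{\kappa,N}:=\{u\in\E_N:\|u\|_{(\kappa)}<\frac12\}$. By Lemma \ref{invert} below, each $u\in U_{\kappa,N}$ equals $G_N^+(w)$ for exactly one $w\in\E_N$ with $\|w\|_{L^2}\le1$. We define $\Phi_{\kappa,N}:U_{\kappa,N}\to\E_N$ by
\begin{equation}\label{Phi-def}
(\Phi_{\kappa,N}u)(x):=G^-_N(w)(x+1/\kappa),
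\end{equation}
and abbreviate $\Phi_\kappa:=\Phi_{\kappa,\infty}$.

To motivate this, drop the quadratic term in \eqref{G-def}. Then $\Phi_\kappa$ becomes the Fourier multiplier
\[
e^{ik/\kappa}\,\frac{2\kappa-ik}{2\kappa+ik}=\exp\Big(\frac{ik^3}{12\kappa^3}+O\Big(\frac{|k|^5}{\kappa^5}\Big)\Big),
\]
which at low frequencies is nearly the Airy flow at time $1/(12\kappa^3)$. Our first result is a nonlinear version of this observation.

\begin{theorem}\label{approx}
Fix $A,T>0$ and $k_0\in\Z\setminus\{0\}$. Put $\kappa_n:=(n/12T)^{1/3}$, and let $n\to\infty$ through those integers for which\footnote{There are infinitely many, since $0<\kappa_{n+1}-\kappa_n\to0$.} $\kappa_n\notin\Z$. For large such $n$ the iterate $\Phi_{\kappa_n}^n$ is defined on $\E_\infty\cap\B(0;A)$, and
\[
\sup_{u\in\E_\infty\cap\B(0;A)}\big|\widehat{\Phi_{\kappa_n}^nu}(k_0)-\widehat{S(T)u}(k_0)\big|\longrightarrow0.
\]
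\end{theorem}

Once $\kappa$ and $n$ are fixed, a sharp cutoff does no harm. It also respects the symplectic form of KdV,
\[
\omega(\xi,\eta):=\int_\T\xi\,\partial_x^{-1}\eta\,dx .
\]

\begin{theorem}\label{truncate}
Fix $A>0$, and let $\kappa\notin\Z$ be sufficiently large depending on $A$. Let $n\ge1$ and $9^{n+3}\le N<\infty$. Then $\Phi_{\kappa,N}^n$ is a symplectic embedding into $(\E_N,\omega)$ of a neighbourhood of $\E_N\cap\B(0;A)$ in $\E_N$, and
\[
\|\Phi_{\kappa,N}^nu-\Phi_\kappa^nu\|_{(\kappa)}\le3^{n+1}N^{-1/2}\qquad\text{for all }u\in\E_N\cap\B(0;A).
\]
\end{theorem}

\subsection{The non-squeezing theorem}

For finite $N$, the coordinates
\begin{equation}\label{coords}
\zeta_k:=k^{-1/2}\widehat u(k),\qquad1\le k\le N,
\end{equation}
identify $\E_N$ with $\C^N$. They turn \eqref{norm} into the Euclidean norm, and $\omega$ into $4\pi$ times the standard symplectic form. The following theorem therefore applies on $\E_N$.

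\begin{theorem}[Gromov \cite{gromov}]\label{gromov}
If an open Euclidean ball of radius $R$ in $\C^N$ admits a smooth symplectic embedding into a cylinder $\{\zeta\in\C^N:|\zeta_k-z|\le r\}$, then $R\le r$.
\end{theorem}

Together with the two approximation results, it yields the main theorem of \cite{ckstt}.

\begin{theorem}\label{main}
Let $0<r<R$, $u_*\in H^{-1/2}_0$, $k_0\in\Z\setminus\{0\}$, $z\in\C$ and $T>0$. Then there is a trigonometric polynomial $u_0\in\B(u_*;R)$ with
\[
|k_0|^{-1/2}\big|\widehat{S(T)u_0}(k_0)-z\big|>r.
\]
In particular, $S(T)$ does not map $\B(u_*;R)$ into the cylinder $\{u:|k_0|^{-1/2}|\widehat u(k_0)-z|\le r\}$.
\end{theorem}

Non-squeezing for PDE goes back to Kuksin \cite{kuksin}, who treated compact perturbations of linear flows. Bourgain \cite{bourgain} then handled the cubic Schr\"odinger equation by applying Gromov's theorem to a truncated flow. Some information about the flow is indispensable: Abbondandolo \cite{abb} has recently constructed a symplectomorphism of Hilbert space that squeezes a ball. His paper also surveys the abstract positive results.

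The original proof of Theorem \ref{main} rests on a global inversion of $\M$, a refined trilinear estimate in Fourier restriction spaces, and the $I$-method for the truncated equation. Hong and Kwon \cite{hk} replaced the Miura transform by a normal form, while keeping the restriction spaces and the $I$-method.

The simplest earlier proof that we know, and the closest to ours, is due to Ntekoume \cite{ntekoume}. She approximates KdV by the commuting $H_\kappa$ flows of Killip and Vi\c san \cite{kv}, and then truncates those flows. Her argument draws on the machinery built in \cite{kv} to prove well-posedness in $H^{-1}$. This includes the operator series for the diagonal Green's function and the perturbation determinant, the construction and commutativity of the $H_\kappa$ flows, and their convergence to KdV.

We take from \cite{ntekoume} the order of the two approximations. We take three ideas from \cite{kv}: to use an approximation that commutes with KdV, to obtain compactness from a family of conserved quantities (see also \cite{kvz}), and to measure the error in an unknown one derivative smoother than $u$. None of the results of these papers is used, however. With the map $\Phi_\kappa$ in place of the $H_\kappa$ flow, there is no operator theory and no approximating Hamiltonian flow to construct. Conservation and commutation come from two calculus identities. Convergence comes from Taylor's formula for $\arsinh$, applied to the exact relation \eqref{midpoint}.

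The algebra involved is old. The Miura transform with a parameter is Gardner's \cite{mgk}. Lemma \ref{lift} is a form of Miura's identity, and Lemma \ref{darboux} is the permutability of Darboux--B\"acklund transformations \cite{we}; see \cite{vs,tabachnikov} for related periodic results. It is also well known that B\"acklund transformations are canonical \cite{fm,kw} and can be viewed as time discretizations \cite{lb,suris}. What we add is the uniform convergence on balls of $H^{-1/2}_0$ and the symplectic truncation. We do not address the quantitative approximation theorems of \cite{ckstt}, the coupled system of \cite{hk}, or the problem on the line solved in \cite{ntekoume}.

Section \ref{invert-sec} justifies the definition \eqref{Phi-def}. Section \ref{set-sec} constructs a set that is invariant under both $S(t)$ and $\Phi_\kappa$. Theorems \ref{approx}, \ref{truncate} and \ref{main} are proved in Sections \ref{approx-sec}, \ref{truncate-sec} and \ref{main-sec}.

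\section{The Miura transform on functions of large mean}\label{invert-sec}

We record three bounds for $\|\cdot\|_{(\kappa)}$. Since $k^2+4\kappa^2\ge4\kappa|k|$,
\begin{equation}\label{ball}
\|u\|_{(\kappa)}\le\kappa^{-1/2}\|u\|_{H^{-1/2}_0}.
\end{equation}
Since $|\widehat f(k)|\le\|f\|_{L^1}$, while $\sum_{k\ne0}(k^2+4\kappa^2)^{-1}\le\frac{\pi}{2\kappa}$ and $\sum_{|k|>N}k^{-2}\le\frac2N$,
\begin{align}
\|\Pi_Nf\|_{(\kappa)}&\le(2/\kappa)^{1/2}\|f\|_{L^1},\label{L1}\\
\|(\Pi_\infty-\Pi_N)f\|_{(\kappa)}&\le(2/N)^{1/2}\|f\|_{L^1}.\label{tail}
\end{align}
Let $D:=\{w\in L^2:P_0w=0,\ \|w\|_{L^2}\le1\}$.

\begin{lemma}\label{invert}
Let $\kappa\ge32$ and $1\le N\le\infty$. For all $w,\tilde w\in D$,
\begin{equation}\label{bilip}
\tfrac12\|w-\tilde w\|_{L^2}\le\|G_N^\pm(w)-G_N^\pm(\tilde w)\|_{(\kappa)}\le\tfrac32\|w-\tilde w\|_{L^2}.
\end{equation}
For each $u\in U_{\kappa,N}$ there is exactly one $w\in D$ with $G^+_N(w)=u$. It belongs to $\E_N$, and $\|w\|_{L^2}\le2\|u\|_{(\kappa)}<1$.
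\end{lemma}

\begin{proof}
The linear part $2\kappa\pm\partial_x$ of $G^\pm_N$ is an isometry from $\|\cdot\|_{L^2}$ to $\|\cdot\|_{(\kappa)}$. For the quadratic part, \eqref{L1} gives
\[
\|\Pi_N(w^2-\tilde w^2)\|_{(\kappa)}\le\tfrac14\|w+\tilde w\|_{L^2}\|w-\tilde w\|_{L^2}\le\tfrac12\|w-\tilde w\|_{L^2}.
\]
This proves \eqref{bilip}. It also shows that $w\mapsto(2\kappa+\partial_x)^{-1}(u-\Pi_N(w^2))$ is a contraction of $D$ into itself. The fixed point is the required $w$, and the bound on it is \eqref{bilip} with $\tilde w=0$. If $N<\infty$, then clearly $w\in\E_N$. If $N=\infty$, then $w_x=u-2\kappa w-\Pi_\infty(w^2)\in L^1$, so $w$ is continuous. The same equation then shows inductively that $w$ is smooth.
\end{proof}

When $N=\infty$ we write $v_\kappa[u]:=\kappa+w$. Since $P_0((\kappa+w)^2)=\kappa^2+\|w\|_{L^2}^2$, this is the only smooth function $v$ such that
\begin{equation}\label{unique}
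\M v=u,\qquad P_0v=\kappa,\qquad P_0(v^2)\le\kappa^2+1.
\end{equation}
In this notation, $\Phi_\kappa u=\M(-v_\kappa[u])(\,\cdot+1/\kappa)$.

\section{An invariant set}\label{set-sec}

The next two lemmas lift the KdV flow and the B\"acklund transformation from $u=\M v$ to $v$. Both lifts preserve $P_0v$ and $P_0(v^2)$. All of our a priori bounds come from this.

\begin{lemma}\label{lift}
Let $v_0\in C^\infty(\T)$ and $c:=P_0(v_0^2)$. There is a smooth solution $v$ on $\R\times\T$ of the modified KdV equation
\begin{equation}\label{mkdv}
v_t=(2v^3-6cv-v_{xx})_x,\qquad v(0)=v_0,
\end{equation}
such that for all $t$
\[
\M(\pm v(t))=S(t)\M(\pm v_0),\qquad P_0v(t)=P_0v_0,\qquad P_0(v(t)^2)=c.
\]
\end{lemma}

\begin{proof}
For arbitrary smooth $u(t,x)$ and $v(t,x)$, set $a:=2u-4c$, $q:=v_x+v^2$ and $d:=q-c-u$. The Leibniz rule gives
\begin{equation}\label{identity}
\begin{split}
(\partial_x+2v)\big(v_t-(av-u_x)_x\big)&=q_t-aq_x-2a_xq+u_{xxx}\\
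&=(d_t-ad_x-2a_xd)+(u_t+u_{xxx}-6uu_x).
\end{split}
\end{equation}
Moreover, if $d=0$ then $av-u_x=2v^3-6cv-v_{xx}$.

Take $u(t):=S(t)\M v_0$, and let $v$ solve the \emph{linear} transport equation $v_t=(av-u_x)_x$ with $v(0)=v_0$. The method of characteristics gives a global smooth solution, and its mean is constant. By \eqref{identity}, $d_t=ad_x+2a_xd$. As $d(0)=0$, we get $d\equiv0$, and so $v$ solves \eqref{mkdv}. Taking the mean of $d=0$ gives $P_0(v^2)=c$, and hence $\M v=u$.

Finally, $-v$ solves the same equation \eqref{mkdv}, with data $-v_0$. Apply \eqref{identity} with $(u,v)$ replaced by $(\M(-v),-v)$, for which again $d=0$. It shows that $\M(-v)$ solves KdV.
\end{proof}

\begin{lemma}\label{darboux}
Let $v,V\in C^\infty(\T)$ satisfy $\M v=\M V$ and $P_0v\ne P_0V$. Put $f:=V-v$ and $\gamma:=P_0(V^2)-P_0(v^2)$. Then $f$ has no zeros, and the function
\begin{equation}\label{vtilde}
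\tilde v:=v+\frac{f_x}{f}=\frac\gamma f-V
\end{equation}
satisfies
\[
\M\tilde v=\M(-V),\qquad P_0\tilde v=P_0v,\qquad P_0(\tilde v^2)=P_0(v^2).
\]
\end{lemma}

\begin{proof}
The hypothesis $\M v=\M V$ says that
\begin{equation}\label{f-eq}
f_x+(V+v)f=\gamma.
\end{equation}
Suppose that $f(x_0)=0$, and let $\rho(x):=\exp\int_{x_0}^x(V+v)$, so that $(\rho f)_x=\gamma\rho$. Integrating over $[x_0,x_0+2\pi]$ gives $\gamma=0$. Then $f\equiv0$, which contradicts $P_0f\ne0$. So $f$ has no zeros, and by \eqref{f-eq} the two expressions in \eqref{vtilde} agree.

Since $f_x/f=(\log|f|)_x$, we have $P_0\tilde v=P_0v$. Next, \eqref{vtilde} gives $(\tilde v+V)_x=-\gamma f_x/f^2=-(\tilde v+V)(\tilde v-v)$. Adding $\tilde v^2-V^2$ to both sides, we find
\[
(\tilde v_x+\tilde v^2)-(-V_x+V^2)=(\tilde v+V)(v-V)=-\gamma.
\]
Applying $\Pi_\infty$ and $P_0$ to this identity gives the other two claims.
\end{proof}

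Now fix $A>0$ and an integer $\lambda\ge\max(32,144A^2)$. Let $K$ be the set of $u\in\E_\infty$ such that, for every integer $\nu\ge\lambda$, there is a smooth $v$ with
\begin{equation}\label{K-def}
\M v=u,\qquad P_0v=\nu,\qquad P_0(v^2)\le\nu^2+4A^2/\nu.
\end{equation}
Given the second condition, the third says that $\|v-\nu\|_{L^2}\le2A\nu^{-1/2}$. Hence \eqref{ball} and Lemma \ref{invert} show that
\begin{equation}\label{K-ball}
\E_\infty\cap\B(0;A)\subset K.
\end{equation}
Conversely, \eqref{K-def} implies $v-\nu\in D$, so \eqref{bilip} gives $\|u\|_{(\nu)}\le3A\nu^{-1/2}$. As $\|u\|_{(\kappa)}$ decreases in $\kappa$, we obtain
\begin{equation}\label{K-bound}
\|u\|_{(\kappa)}\le3A\lfloor\kappa\rfloor^{-1/2}\le\tfrac14\qquad\text{for all }u\in K\text{ and all real }\kappa\ge\lambda.
\end{equation}
In particular $v_\kappa[u]$ and $\Phi_\kappa u$ are defined for these $u$ and $\kappa$, and the function in \eqref{K-def} is $v_\nu[u]$.

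\begin{proposition}\label{invariant}
Let $\kappa>\lambda$, $\kappa\notin\Z$, and $t\in\R$. Then translations, $S(t)$ and $\Phi_\kappa$ all map $K$ into itself, and $\Phi_\kappa S(t)=S(t)\Phi_\kappa$ on $K$.
\end{proposition}

\begin{proof}
Invariance under translations is clear. Let $u\in K$ and $V:=v_\kappa[u]$. Applying Lemma \ref{lift} to each $v_\nu[u]$ gives $S(t)u\in K$. Since $\nu\ne\kappa$, Lemma \ref{darboux} applies to each pair $v_\nu[u]$, $V$. It gives $\M(-V)\in K$, and so $\Phi_\kappa u\in K$.

Let $V(t)$ be given by Lemma \ref{lift} with data $V$. By the uniqueness in \eqref{unique}, $V(t)=v_\kappa[S(t)u]$. Translating the identity $\M(-V(t))=S(t)\M(-V)$ by $1/\kappa$ now gives $\Phi_\kappa S(t)u=S(t)\Phi_\kappa u$.
\end{proof}

We shall compare $S(t)$ with $\Phi_\kappa$ in terms of the unknown $v_\lambda[u]$. It ranges over the translation-invariant set
\[
\V:=\{v_\lambda[u]:u\in K\},
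\]
on which convergence of Fourier coefficients implies convergence in $L^3$:

\begin{lemma}\label{compact}
For all $v,\tilde v\in\V$ and $J\ge1$ we have $\|v\|_{L^6}\le C$ and
\[
\|v-\tilde v\|_{L^3}\le\sum_{|k|\le J}|\widehat v(k)-\widehat{\tilde v}(k)|+CJ^{-1/6},
\]
where $C$ depends only on $A$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $v=v_\lambda[u]$. Then $\|v\|_{L^2}^2\le\lambda^2+1$ and $v_x=u-\Pi_\infty(v^2)$. For integers $\nu\ge\lambda$, the bounds \eqref{K-bound} and \eqref{L1} give
\[
\sum_{|k|\ge\nu}|\widehat v(k)|^2\le5\|v_x\|_{(\nu)}^2\le C\nu^{-1}.
\]
Multiplying by $\nu^{2/3}$ and summing over $\nu=2^j\lambda$, $j\ge0$, we see that $\V$ is bounded in $H^{1/3}$. The first claim follows from the Sobolev embedding $H^{1/3}\subset L^6$. The second follows by applying $H^{1/6}\subset L^3$ to the frequencies $|k|>J$.
\end{proof}

\section{Proof of Theorem \ref{approx}: iterates of $\Phi_\kappa$ approximate KdV}\label{approx-sec}

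In this section $\kappa\to\infty$ through non-integer values, and
\[
h:=\frac1{12\kappa^3}.
\]
The symbols $O(\cdot)$ and $o(\cdot)$ may depend on $A$, $\lambda$, $T$ and the frequency $k$, but they are \emph{uniform in $u\in K$}. We begin with a single step.

\begin{lemma}\label{step}
For each $k\in\Z$, the $k$-th Fourier coefficients of $v_\lambda[S(h)u]$ and $v_\lambda[\Phi_\kappa u]$ differ by $o(h)$, uniformly in $u\in K$.
\end{lemma}

\begin{proof}
Let $v:=v_\lambda[u]$ and $c:=P_0(v^2)=O(1)$, and put
\[
F_k(g):=i(k^3-6ck)\widehat g(k)+2ik\,\widehat{g^3}(k).
\]
We show that both coefficients are equal to
\begin{equation}\label{euler}
\widehat v(k)+hF_k(v)+o(h).
\end{equation}

\emph{The KdV step.} By Lemma \ref{lift} and the uniqueness in \eqref{unique}, the function $v(t):=v_\lambda[S(t)u]\in\V$ solves \eqref{mkdv}. Thus $\partial_t\widehat{v(t)}(k)=F_k(v(t))$, which is $O(1)$ because $\V$ is bounded in $L^3$. This holds for every $k$, so Lemma \ref{compact} gives $\sup_{0\le t\le h}\|v(t)-v\|_{L^3}=o(1)$. Hence $F_k(v(t))=F_k(v)+o(1)$ on $[0,h]$, and integrating in $t$ gives \eqref{euler}.

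\emph{The B\"acklund step.} Let $V:=v_\kappa[u]$, and let $f,\gamma,\tilde v$ be as in Lemma \ref{darboux}. By the uniqueness in \eqref{unique},
\begin{equation}\label{shift}
v_\lambda[\Phi_\kappa u]=\tilde v(\,\cdot+1/\kappa),
\end{equation}
and in particular $\tilde v\in\V$. Lemma \ref{invert} and \eqref{K-bound} give $\|V-\kappa\|_{L^2}=o(1)$, so $\gamma=\kappa^2-c+o(1)$. For large $\kappa$ we may therefore set $\mu:=\sqrt\gamma$, and then
\begin{equation}\label{mu}
\frac1\mu=\frac1\kappa+6ch+o(h),\qquad\frac1{12\mu^3}=h+o(h).
\end{equation}
The function $f$ has no zeros and has mean $\kappa-\lambda>0$, so we can write $f=\mu e^{-\theta}$. The two formulas in \eqref{vtilde} become $\tilde v-v=-\theta_x$ and $\tilde v+v=\gamma/f-f=2\mu\sinh\theta$. Eliminating $\theta$, we arrive at the exact relation
\begin{equation}\label{midpoint}
\tilde v-v=-\partial_x\arsinh\frac m\mu,\qquad m:=\frac{v+\tilde v}2.
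\end{equation}
Now $\arsinh y=y-y^3/6+O(|y|^5)$ for all real $y$, and $\|m\|_{L^5}=O(1)$ by Lemma \ref{compact}. Taking Fourier coefficients in \eqref{midpoint} therefore gives
\begin{equation}\label{expand}
\widehat{\tilde v}(k)-\widehat v(k)=-\frac{ik}{2\mu}\big(\widehat v(k)+\widehat{\tilde v}(k)\big)+\frac{ik}{6\mu^3}\widehat{m^3}(k)+O(\mu^{-5}).
\end{equation}
The right-hand side is $o(1)$ for every $k$. By Lemma \ref{compact}, $\|\tilde v-v\|_{L^3}=o(1)$, and so $\widehat{m^3}(k)=\widehat{v^3}(k)+o(1)$. Solving \eqref{expand} for $\widehat{\tilde v}(k)$, we get
\[
\widehat{\tilde v}(k)=\frac{2\mu-ik}{2\mu+ik}\,\widehat v(k)+2ikh\,\widehat{v^3}(k)+o(h).
\]
By \eqref{mu}, the first factor is
\begin{align*}
\frac{2\mu-ik}{2\mu+ik}&=\exp\Big(-\frac{ik}\mu+\frac{ik^3}{12\mu^3}+O(\mu^{-5})\Big)\\
&=e^{-ik/\kappa}\big(1+i(k^3-6ck)h+o(h)\big).
\end{align*}
The translation in \eqref{shift} multiplies $\widehat{\tilde v}(k)$ by $e^{ik/\kappa}=1+o(1)$, and the result is \eqref{euler}.
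\end{proof}

To pass from one step to many, one would normally need a stability estimate for the flow. Commutativity makes this unnecessary.

Take $\kappa=\kappa_n$, so that $nh=T$, and let $u\in K$. By Proposition \ref{invariant}, all iterates $\Phi_\kappa^ju$ are defined. For $0\le j<n$, the same proposition shows that $y_j:=S((n-j-1)h)\Phi_\kappa^ju$ lies in $K$, and that
\[
S(h)y_j=S((n-j)h)\Phi_\kappa^ju,\qquad\Phi_\kappa y_j=S((n-j-1)h)\Phi_\kappa^{j+1}u.
\]
We therefore have the telescoping sum
\[
v_\lambda[\Phi_\kappa^nu]-v_\lambda[S(T)u]=\sum_{j=0}^{n-1}\big(v_\lambda[\Phi_\kappa y_j]-v_\lambda[S(h)y_j]\big).
\]
By Lemma \ref{step}, each Fourier coefficient of this sum is $n\cdot o(h)=o(1)$. By Lemma \ref{compact}, the left-hand side is then $o(1)$ in $L^3$, and hence in $L^2$. Finally, the functional
\[
v\mapsto\widehat{\M v}(k_0)=ik_0\widehat v(k_0)+\widehat{v^2}(k_0)
\]
is Lipschitz on bounded subsets of $L^2$. Thus $\widehat{\Phi_\kappa^nu}(k_0)-\widehat{S(T)u}(k_0)=o(1)$ uniformly on $K$. In view of \eqref{K-ball}, this proves Theorem \ref{approx}. \qed

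\section{Proof of Theorem \ref{truncate}: the truncated maps}\label{truncate-sec}

\begin{lemma}\label{symplectic}
For $\kappa\ge32$ and $N<\infty$, the map $\Phi_{\kappa,N}:U_{\kappa,N}\to\E_N$ is a symplectic embedding.
\end{lemma}

\begin{proof}
Consider the polynomial maps $G^\pm_N$ on $\{w\in\E_N:\|w\|_{L^2}<1\}$. By \eqref{bilip} they are injective and have injective differentials, so they are diffeomorphisms onto open subsets of $\E_N$. The map $\Phi_{\kappa,N}$ is $G^-_N\circ(G^+_N)^{-1}$ followed by a translation in $x$, and translations preserve $\omega$. It thus suffices to show that $(G_N^+)^*\omega=(G_N^-)^*\omega$.

The differential of $G^\pm_N$ at $w$ is $\pm\partial_x+L$, where $L\xi:=2\kappa\xi+2\Pi_N(w\xi)$. For $\xi,\eta\in\E_N$,
\[
\omega(\pm\xi_x+L\xi,\pm\eta_x+L\eta)=\omega(\xi_x,\eta_x)+\omega(L\xi,L\eta)\pm\int_\T(\eta L\xi-\xi L\eta)\,dx.
\]
The last integral vanishes because $L$ is symmetric on $\E_N$. So the two signs give the same form.
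\end{proof}

\begin{lemma}\label{stable}
Let $\kappa\ge32$, $N<\infty$ and $\delta:=(2/N)^{1/2}$. For $u\in U_{\kappa,\infty}$ and $\tilde u\in U_{\kappa,N}$,
\[
\|\Phi_\kappa u-\Phi_{\kappa,N}\tilde u\|_{(\kappa)}\le3\|u-\tilde u\|_{(\kappa)}+4\delta.
\]
\end{lemma}

\begin{proof}
Write $u=G^+_\infty(w)$ and $\tilde u=G^+_N(\tilde w)$ with $w,\tilde w\in D$. By \eqref{tail}, $\|G^\pm_\infty(\tilde w)-G^\pm_N(\tilde w)\|_{(\kappa)}\le\delta$. Using \eqref{bilip} for $G^+_\infty$ and then for $G^-_\infty$, we get
\[
\tfrac12\|w-\tilde w\|_{L^2}\le\|u-\tilde u\|_{(\kappa)}+\delta,\qquad
\|\Phi_\kappa u-\Phi_{\kappa,N}\tilde u\|_{(\kappa)}\le\tfrac32\|w-\tilde w\|_{L^2}+\delta.
\]
Substituting the first bound into the second gives the claim.
\end{proof}

Now let $\kappa>\lambda$, $\kappa\notin\Z$, $N\ge9^{n+3}$ and $u\in\E_N\cap\B(0;A)$. We claim that for $0\le j\le n$ the iterate $\Phi^j_{\kappa,N}u$ is defined, and that
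\begin{equation}\label{induct}
\|\Phi_\kappa^ju-\Phi_{\kappa,N}^ju\|_{(\kappa)}\le2(3^j-1)\delta .
\end{equation}
Note that the right-hand side is at most $3^{n+1}N^{-1/2}\le\frac19$.

The claim is trivial for $j=0$. Suppose that it holds for some $j<n$. Since $\Phi^j_\kappa u\in K$, we have $\|\Phi_\kappa^ju\|_{(\kappa)}\le\frac14$ by \eqref{K-bound}. So \eqref{induct} places $\Phi_{\kappa,N}^ju$ in $U_{\kappa,N}$, and Lemma \ref{stable} gives the claim for $j+1$.

Hence the domain of $\Phi^n_{\kappa,N}$, which is open in $\E_N$, contains $\E_N\cap\B(0;A)$. On this domain $\Phi^n_{\kappa,N}$ is a symplectic embedding, by Lemma \ref{symplectic}. This proves Theorem \ref{truncate}. \qed

\section{Proof of Theorem \ref{main}: non-squeezing}\label{main-sec}

Since $\widehat u(-k)=\overline{\widehat u(k)}$, we may assume that $k_0>0$. Put $A:=\|u_*\|_{H^{-1/2}_0}+R$ and $\eps:=(R-r)/4$.

First choose $n$, with $\kappa:=\kappa_n\notin\Z$, so large that Theorem \ref{truncate} applies and the supremum in Theorem \ref{approx} is at most $\eps$. Then choose $N\ge\max(k_0,9^{n+3})$ so large that
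\[
\|u_*-\Pi_Nu_*\|_{H^{-1/2}_0}\le\eps,\qquad(k_0^2+4\kappa^2)^{1/2}\,3^{n+1}N^{-1/2}\le\eps.
\]
Because $|\widehat g(k_0)|\le(k_0^2+4\kappa^2)^{1/2}\|g\|_{(\kappa)}$ for every $g$, the two theorems give
\begin{equation}\label{final}
\big|\widehat{\Phi^n_{\kappa,N}u}(k_0)-\widehat{S(T)u}(k_0)\big|\le2\eps\qquad\text{for all }u\in\E_N\cap\B(0;A).
\end{equation}

The open ball in $\E_N$ with centre $\Pi_Nu_*$ and radius $R-\eps$ lies in $\B(u_*;R)\subset\B(0;A)$, and $\Phi^n_{\kappa,N}$ embeds it symplectically in $\E_N$. We apply Theorem \ref{gromov} in the coordinates \eqref{coords}. Since $r+2\eps<R-\eps$, this ball contains a point $u_0$ with
\[
k_0^{-1/2}\big|\widehat{\Phi^n_{\kappa,N}u_0}(k_0)-z\big|>r+2\eps.
\]
By \eqref{final}, $k_0^{-1/2}|\widehat{S(T)u_0}(k_0)-z|>r$. This proves Theorem \ref{main}. \qed

\end{document}
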